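\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HM}{\mathscr{H}^m}
\newcommand{\eps}{\varepsilon}
\newcommand{\rtp}{R_{\rm tp}}
\newcommand{\ang}{\sphericalangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title{\large\bf Tangent-point energies of non-smooth $m$-dimensional sets in $\R^n$.\\
A short proof of the geometric Sobolev--Morrey imbedding}
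\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\frenchspacing

\begin{abstract}
We give a short proof of a theorem of Strzelecki and von der Mosel: an
admissible $m$-dimensional set in $\R^n$ whose tangent-point energy $\E_q$ is
finite for some $q>2m$ is an embedded manifold of class $C^{1,1-2m/q}$, and the
energy alone controls the size and the bending of its graph patches. Lower
bounds for the measure force flatness, and flatness forces lower bounds for the
measure, with a universal constant. Alternating these two facts while doubling
the radius, we obtain the uniform estimates with no stopping construction. The
H\"older exponent then comes from Campanato's argument, with no slicing and no
bootstrap. The proof covers every value $\delta<1$ of the flatness parameter,
and its constants do not depend on $n$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:1}

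This paper is concerned with one of the geometric curvature energies that make
sense for sets with no a priori smoothness, the \emph{tangent-point energy}
\begin{equation}\label{energy}
\E_q(\Sigma)=\int_\Sigma\int_\Sigma\frac{d\HM(y)\,d\HM(x)}{\rtp^q(x,y)},
\qquad
\frac1{\rtp(x,y)}:=\frac{2\dist(y,x+H_x)}{|y-x|^2}.
\end{equation}
Here $1\le m<n$, and $\Sigma\subset\R^n$ belongs to one of the classes
$\A(\delta)$, $0<\delta<1$, introduced by P.~Strzelecki and H.~von der Mosel
\cite{SvdM}. We recall the definition in Section~\ref{sec:2}. Roughly, almost
every $x\in\Sigma$ comes with an $m$-plane $H_x$ which approximates $\Sigma$
near $x$ up to a relative error $\delta$, and small spheres normal to $H_x$ are
linked with $\Sigma$. A good example to have in mind is a bilipschitz image of
a finite union of closed $C^1$ submanifolds that cross or touch along sets of
measure zero.

Since $\E_q(\lambda\Sigma)=\lambda^{2m-q}\E_q(\Sigma)$, for $q>2m$ an energy
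bound $E$ singles out the length $E^{-1/(q-2m)}$. It was discovered in
\cite{SvdM} that below a fixed multiple of this length $\Sigma$ looks like a
slightly bent disk. We state the results first, and then explain how our proof
differs from the known ones. In all three theorems we assume that
\begin{equation}\label{standing}
q>2m,\qquad \Sigma\in\A(\delta)\ \text{ for some }\delta\in(0,1),\qquad
\E_q(\Sigma)\le E,\quad 0<E<\infty .
\end{equation}
Balls $B(x,r)$ are closed, $\omega(m)$ is the volume of the unit ball of
$\R^m$, and $G(n,m)$ is the set of $m$-dimensional linear subspaces of $\R^n$.

\begin{theorem}[\textbf{Uniform Ahlfors regularity}]\label{thm:UAR}
Under the assumptions \eqref{standing} there is $a_1=a_1(m,q)>0$ such that
\[
\HM(\Sigma\cap B(x,r))\ge\tfrac12\,\omega(m)r^m
\qquad\text{for $x\in\Sigma$ and $0<r\le R_1:=a_1E^{-1/(q-2m)}$.}
\]
\end{theorem}

As $\Sigma$ has finite measure, it follows that the energy cannot vanish. Thus
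$E=\E_q(\Sigma)$ is always a legitimate choice. The second result is proved
together with the first.

\begin{theorem}[\textbf{Uniform decay of $\beta$-numbers}]\label{thm:beta}
Under the assumptions \eqref{standing} there is $A_1=A_1(m,q)$ such that for
$x\in\Sigma$ and $0<r\le R_1$
\[
\beta(x,r):=\min_{P\in G(n,m)}\ \max_{y\in\Sigma\cap B(x,r)}
\frac{\dist(y,x+P)}r\ \le\ A_1E^{1/(q+m)}r^\kappa,
\qquad\kappa:=\frac{q-2m}{q+m}.
\]
\end{theorem}

The exponent in \cite{SvdM} is $(q-2m)/(q+4m)$; for what follows only
$\kappa>0$ matters. Here is the main result.

\begin{theorem}[\textbf{Geometric Sobolev--Morrey imbedding}]\label{thm:main}
Assume \eqref{standing} and put $\mu:=1-2m/q$. There are $a_3,A_3>0$, depending
on $m$ and $q$ only, such that for every $x\in\Sigma$ and every
$0<r\le R_3:=a_3E^{-1/(q-2m)}$ one can find $P\in G(n,m)$ and a $C^1$ function
$f\colon P\to P^\perp$ with
\begin{gather}
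\Sigma\cap B(x,r)=(x+\graph f)\cap B(x,r),\label{patch}\\
|\nabla f(z)-\nabla f(w)|\le A_3\,E(x,r)^{1/q}\,|z-w|^\mu
\qquad\text{for all $z,w\in P$.}\label{hoelder}
\end{gather}
Here $E(x,r)$ is the double integral \eqref{energy} with both variables
restricted to $\Sigma\cap B(x,r)$. In particular, $\Sigma$ is an embedded
$C^{1,\mu}$ submanifold of $\R^n$.
\end{theorem}

This is \cite[Theorem 1.4]{SvdM}.\footnote{We follow the numbering of the arXiv
version, and correct two evident misprints in its statement: the sign of the
exponent in $R_3$, and the right-hand side of \eqref{patch}.} There $\delta$ has
to be smaller than a constant $\delta(m)$, and $a_3,A_3$ may depend on $n$; we
need neither restriction. Note that the same ball appears in \eqref{patch} and
in \eqref{hoelder}.

\medskip

Let us describe the earlier work. The proof in \cite{SvdM} extends a method
devised in \cite{SvdM-surf} for the Menger curvature of surfaces, and has three
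stages. In the first, one grows a union of rotating conical caps which avoids
$\Sigma$. At each step three cases are distinguished, until one reaches a
stopping distance and a `good couple' of points. This gives
Theorem~\ref{thm:UAR}. In the second stage, an iteration of `trapping boxes'
produces tangent planes and $C^{1,\alpha}$ graphs for some $\alpha<\mu$. In the
third, slicing and a further iteration raise $\alpha$ to $\mu$.

For related energies, S.~Kolasi\'nski \cite{Kol} and Kolasi\'nski, Strzelecki
and von der Mosel \cite{KSvdM} changed the order. They first bound the
$\beta$-numbers in terms of the a priori Ahlfors constant of $\Sigma$, as we do,
and deduce qualitative smoothness from a theorem of G.~David, C.~Kenig and
T.~Toro \cite[Proposition 9.1]{DKT}. Their uniform estimates still rest on the
construction with cones, and their optimal exponent on a bootstrap. Recently
G.\,C.~David and V.~Vellis \cite{DV} have carried the qualitative part over to
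linearly locally contractible manifolds. S.~Blatt \cite{Blatt} has characterized
the embedded $C^1$ manifolds of finite tangent-point energy by the space
$W^{2-m/q,q}$. This explains the exponent $\mu$, once $\Sigma$ is known to be
such a manifold.

\medskip

The idea of the present proof is that the first stage can be left out. Consider
two statements, each required for all $x\in\Sigma$ and all $r\le\rho$:
\[
\text{(M$_\rho$)}\quad\HM(\Sigma\cap B(x,r))\ge\tfrac12\,\omega(m)r^m,
\qquad\qquad
\text{(F$_\rho$)}\quad\beta(x,r)\le\eps(m).
\]
Linking shows that (F$_\rho$) implies (M$_\rho$). Trivially, (M$_\rho$) gives a
lower bound for the measure up to the radius $2\rho$, with the loss of a factor
$2^{-m}$. A single use of Chebyshev's inequality turns this weaker bound into
(F$_{2\rho}$), as long as $2\rho\le R_1$. The loss does not accumulate, because
linking restores the constant $\frac12$ in each round. The a priori constants
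of $\Sigma$ only decide at which radius the induction starts.

Section~\ref{sec:2} fixes the notation, Section~\ref{sec:3} contains the
topology, and the induction is carried out in Section~\ref{sec:4}. In
Section~\ref{sec:5} we sum a geometric series to see that $\Sigma$ is locally a
Lipschitz graph. On such a graph the energy directly bounds the $L^q$ distance
to affine functions, with the right power of the radius. This yields
Theorem~\ref{thm:main} in Section~\ref{sec:6}.

Several ingredients are borrowed. Sliding and tilting linked spheres to obtain
large projections is the idea of \cite[Lemmata 4.3 and 5.3]{SvdM}, and
Lemma~\ref{lem:flat} is a simpler form of the energy estimates in
\cite{SvdM,KSvdM}. The summation of angles in Section~\ref{sec:5} is standard for
Reifenberg flat sets, cf.\ \cite{DKT}, and the comparison of affine functions in
Section~\ref{sec:6} is due to S.~Campanato \cite{Cam}. Our induction is akin to
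the familiar way of bounding the maximal radius of a graph patch of a
\emph{smooth} surface; see J.~Langer \cite{Lan}, and compare \cite{BGSS} for a
nonlocal energy. None of the results of these papers is used below. Apart from
basic linear algebra and measure theory, we need only the degree modulo~2, which
enters the definition of $\A(\delta)$, and Whitney's extension theorem.

\section{Planes, admissible sets, and Whitney's theorem}\label{sec:2}

\subsection{Angles and $\beta$-numbers}

The letter $C$ stands for constants that depend only on $m$ and $q$. Linear maps
carry the operator norm. For $P\in G(n,m)$ let $\pi_P$ and $Q_P$ be the
orthogonal projections onto $P$ and $P^\perp$. We use the metric
$\ang(P,P'):=|\pi_P-\pi_{P'}|=|Q_P-Q_{P'}|$. It equals the sine of the largest
principal angle between the two planes (see \cite[Section 2.5]{GvL}), that is,
\begin{equation}\label{angle}
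\ang(P,P')=\max\{|Q_{P'}e|\colon e\in P,\ |e|=1\}.
\end{equation}
Directly from the definition,
\begin{equation}\label{normal}
|Q_{P'}v|\ge\bigl(1-\ang(P,P')\bigr)|v|\qquad\text{for $v\in P^\perp$.}
\end{equation}
For a compact set $\Sigma$, a point $x\in\Sigma$ and $r>0$ we write
\[
\beta(x,r,P):=\frac1r\max_{y\in\Sigma\cap B(x,r)}|Q_P(y-x)|,
\]
and we fix a plane $P(x,r)$ at which this quantity attains its minimum
$\beta(x,r)$. Clearly,
\begin{equation}\label{tilt}
\beta(x,r,P')\le\beta(x,r,P)+\ang(P,P').
\end{equation}
Finally, $S(x,r,P):=x+\{v\in P^\perp\colon|v|=r\}$ is the $(n-m-1)$-sphere
normal to $P$.

\subsection{Admissible sets}

Continuous maps from a closed $C^1$ manifold of dimension $n-1$ to
$\mathbb S^{n-1}$ have a degree modulo 2. It is a homotopy invariant, and for a
$C^1$ map it is the parity of the number of preimages of any regular value
\cite[Chapter 5]{Hirsch}. The following class is that of
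\cite[Section 2.3]{SvdM}.

\begin{definition}
Let $0<\delta<1$. A nonempty compact set $\Sigma\subset\R^n$ belongs to
$\A(\delta)$ if it has the following four properties.
\begin{description}
\item[(H1)] $\HM(\Sigma)<\infty$, and for some $K_\Sigma>0$ we have
$\HM(\Sigma\cap B(x,r))\ge K_\Sigma r^m$ whenever $x\in\Sigma$ and
$0<r\le\diam\Sigma$.
\item[(H2)] $\Sigma$ is the union of an $\HM$-null set and of at most countably
many images $\varphi_i(M_i)$, where $M_i$ is a closed $m$-dimensional $C^1$
manifold and $\varphi_i\colon M_i\to\R^n$ is continuous.
\item[(H3)] Each point $x$ of a dense set $\Sigma^*\subset\Sigma$ of full
measure is equipped with a plane $H_x\in G(n,m)$ and a radius $r_0(x)>0$ such
that $|Q_{H_x}(y-x)|<\delta|y-x|$ for all $y\in\Sigma$ with $0<|y-x|\le r_0(x)$.
\item[(H4)] For each $x\in\Sigma^*$, at least one of the maps
\[
\Phi_i\colon M_i\times S(x,r_0(x),H_x)\to\mathbb S^{n-1},\qquad
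\Phi_i(w,z)=\frac{\varphi_i(w)-z}{|\varphi_i(w)-z|},
\]
has degree $1$ modulo $2$.
\end{description}
\end{definition}

The map $x\mapsto H_x$ is understood to be measurable, so that \eqref{energy}
makes sense. Many examples, among them the one mentioned in the
introduction,\footnote{In that example, almost every point $x$ lies on just one
sheet, and a local bilipschitz parametrization of this sheet has an injective
differential there. Its image serves as $H_x$. Near the corresponding parameter
one can deform the parametrization to its affine part without touching a given
small normal sphere. The new map meets the normal disk once, transversally,
which gives (H4).} can be found in \cite[Section 2.3]{SvdM}.

\subsection{Whitney's extension theorem}

For an affine map $\ell$ on $\R^m$, a point $a$ and $s>0$ we put
$\|\ell\|_{a,s}:=|\ell(a)|+s|\nabla\ell|$.

\begin{theorem}[Whitney]\label{thm:whitney}
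Let $K\subset\R^m$ be compact and $0<\mu<1$. Suppose that the affine maps
$T_a\colon\R^m\to\R^k$, $a\in K$, satisfy
$\|T_a-T_b\|_{a,|a-b|}\le M|a-b|^{1+\mu}$ for all $a\ne b$ in $K$. Then there is
$f\in C^1(\R^m,\R^k)$ with $f(a)=T_a(a)$ for $a\in K$ and
$|\nabla f(z)-\nabla f(w)|\le C(m,\mu)M|z-w|^\mu$ for all $z,w\in\R^m$.
\end{theorem}

For $k=1$ this is \cite[Chapter VI, Theorem 4]{Stein}, after rescaling to
$\diam K\le1$ and subtracting one of the $T_a$ from all of them. The extension
operator is linear. Applying it to $\langle T_a,v\rangle$, $|v|=1$, one gets the
general case with the same constant.

\section{Linked spheres}\label{sec:3}

In this section $\Sigma\in\A(\delta)$, and the energy plays no role.

\begin{definition}
A plane $P\in G(n,m)$ is \emph{linked at $(x,r)$}, where $x\in\Sigma$ and $r>0$,
if the sphere $S(x,r,P)$ lies in $\R^n\setminus\Sigma$ and its inclusion into
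$\R^n\setminus\Sigma$ is not homotopic to a constant map.
\end{definition}

Conditions (H2) and (H4) are used only in the next lemma.

\begin{lemma}[Linking at small scales]\label{lem:start}
If $x\in\Sigma^*$ and $0<r\le r_0(x)$, then $\beta(x,r,H_x)\le\delta$, and $H_x$
is linked at $(x,r)$.
\end{lemma}

\begin{proof}
By (H3), the inequality holds and all the spheres $S(x,r,H_x)$, $0<r\le r_0(x)$,
miss $\Sigma$. So it is enough to consider $r=r_0(x)$. If this sphere could be
contracted in $\R^n\setminus\Sigma$, then each $\Phi_i$ would be homotopic to a
map of the form $(w,z)\mapsto\psi(w)$, and by approximation we may take $\psi$
of class $C^1$. Every fibre of such a map is invariant under the involution
$(w,z)\mapsto(w,2x-z)$, which has no fixed points. Hence all the degrees would be
even, contrary to (H4).
\end{proof}

\begin{lemma}[Large projections and change of plane]\label{lem:link}
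Let $P$ be linked at $(x,r)$, and let $\beta(x,r,P)\le\eps<1$. Then
\begin{enumerate}
\item[{\rm(i)}] $\pi_P(\Sigma\cap B(x,r))\supset
P\cap B\bigl(\pi_Px,\,r\sqrt{1-\eps^2}\,\bigr)$.
\end{enumerate}
Moreover, let $P'\in G(n,m)$, $r\le r'\le2r$, and $\beta(x,r',P')\le\eps'$. Then
\begin{enumerate}
\item[{\rm(ii)}] $\ang(P,P')\le\eps+2\eps'$;
\item[{\rm(iii)}] if $\eps+4\eps'<1$, then $P'$ is linked at $(x,r')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $x=0$ and $r=1$. Write $S:=S(0,1,P)$ and
$\lambda:=\sqrt{1-\eps^2}$.

(i) Let $a\in P$, $|a|<\lambda$. The points
\[
ta+\sqrt{1-t^2|a|^2}\;v,\qquad v\in S,\quad 0\le t\le1,
\]
lie in $B(0,1)$, at a distance greater than $\eps$ from $P$, so they are not in
$\Sigma$. This homotopy takes $S$ to the boundary of the disk
$(a+P^\perp)\cap B(0,1)$. The disk must meet $\Sigma$, since otherwise we could
go on and contract the sphere inside it. Thus $a\in\pi_P(\Sigma\cap B(0,1))$.
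This set is compact, so it also contains those $a\in P$ with $|a|=\lambda$.

(ii) Since $r'\le2$, we have
\begin{equation}\label{slab}
|Q_{P'}y|\le2\eps'\qquad\text{for all $y\in\Sigma\cap B(0,r')$.}
\end{equation}
Given a unit vector $e\in P$, use (i) to find $y\in\Sigma\cap B(0,1)$ with
$\pi_Py=\lambda e$. Then
$|e-\lambda y|^2=1-2\lambda^2+\lambda^2|y|^2\le\eps^2$. Hence
$|Q_{P'}e|\le\eps+2\eps'$, and \eqref{angle} gives the claim.

(iii) By (ii) and \eqref{normal}, $|Q_{P'}v|\ge1-\eps-2\eps'>2\eps'$ for
$v\in S$. In particular $Q_{P'}$ maps $P^\perp$ isomorphically onto
$(P')^\perp$, so that $h(v):=r'Q_{P'}v/|Q_{P'}v|$ is a homeomorphism of $S$ onto
$S':=S(0,r',P')$. The segment from $v$ to $h(v)$ lies in $B(0,r')$, and each of
its points $y$ satisfies $|Q_{P'}y|\ge|Q_{P'}v|>2\eps'$. By \eqref{slab} the
segment misses $\Sigma$. So $S'$ misses $\Sigma$, and the inclusion of $S$ is
homotopic to $h$ in $\R^n\setminus\Sigma$. A contraction of $S'$ would therefore
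yield a contraction of $S$.
\end{proof}

\section{Uniform Ahlfors regularity by induction on scales}\label{sec:4}

From now on we assume \eqref{standing}. The class $\A(\delta)$ and the three
theorems are invariant under dilations. Replacing $\Sigma$ by
$E^{1/(q-2m)}\Sigma$, we assume \emph{for the rest of the paper} that $E=1$.

\subsection{Large measure forces flatness}

\begin{lemma}\label{lem:flat}
Let $\theta,\rho>0$, and suppose that $\HM(\Sigma\cap B(x,r))\ge\theta r^m$ for
all $x\in\Sigma$ and $0<r\le\rho$. Then
\begin{equation}\label{decay}
\beta(x,r)\le C\theta^{-2/(q+m)}r^\kappa
\qquad\text{for all $x\in\Sigma$ and $0<r\le\rho$,}
\end{equation}
and
\begin{equation}\label{tangent}
\lim_{r\to0}\beta(z,r,H_z)=0\qquad\text{for almost every $z\in\Sigma$.}
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\Sigma^*$ let $e(z):=\int_\Sigma\rtp^{-q}(z,w)\,d\HM(w)$, so that
$\int_\Sigma e\,d\HM\le1$. Take $y\in\Sigma$ with $d:=|y-z|\le2\rho$, and suppose
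that $h:=|Q_{H_z}(y-z)|>0$. Note that $h\le d$. Every $w\in B(y,h/2)$ satisfies
$\dist(w,z+H_z)\ge h/2$ and $|w-z|\le2d$. Integrating over this ball only, we get
$e(z)\ge\theta\,(h/2)^m\bigl(h/(4d^2)\bigr)^q$. Thus
\begin{equation}\label{height}
|Q_{H_z}(y-z)|^{q+m}\le C\theta^{-1}e(z)\,|y-z|^{2q}
\qquad\text{for all $y\in\Sigma\cap B(z,2\rho)$.}
\end{equation}
As $2q>q+m$ and $e$ is finite almost everywhere, \eqref{tangent} follows.

Given $x\in\Sigma$ and $r\le\rho$, Chebyshev's inequality provides a point
$z\in\Sigma^*\cap B(x,r)$ with $e(z)\le(\theta r^m)^{-1}$. Since
$2q-m=(1+\kappa)(q+m)$, \eqref{height} shows that all points of
$\Sigma\cap B(x,r)$, including $x$, are within
$C\theta^{-2/(q+m)}r^{1+\kappa}$ of the plane $z+H_z$. This bounds
$\beta(x,r,H_z)$ and proves \eqref{decay}.
\end{proof}

We have $\diam\Sigma>0$ by Lemma~\ref{lem:start} and Lemma~\ref{lem:link}\,(i).
So (H1) allows us to apply Lemma~\ref{lem:flat} with $\theta=K_\Sigma$. Hence
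\eqref{tangent} does hold, and
\begin{equation}\label{vanish}
\lim_{r\to0}\ \sup_{x\in\Sigma}\beta(x,r)=0.
\end{equation}
The constant $K_\Sigma$ will not appear again.

\subsection{Doubling the radius}

Theorems~\ref{thm:UAR} and~\ref{thm:beta} are contained in the following
statement.

\begin{proposition}\label{prop:uniform}
There are $a_1,A_1>0$, depending only on $m$ and $q$, such that for
$0<r\le a_1$:
\begin{enumerate}
\item[{\rm(i)}] $P(x,r)$ is linked at $(x,r)$ for all $x\in\Sigma^*$;
\item[{\rm(ii)}] $\HM(\Sigma\cap B(x,r))\ge\frac12\omega(m)r^m$ for all
$x\in\Sigma$;
\item[{\rm(iii)}] $\beta(x,r)\le A_1r^\kappa\le\frac16$ for all $x\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eps=\eps(m)\in(0,\frac16]$ with $(1-\eps^2)^{m/2}\ge\frac12$. Let $A_1$ be
the factor in front of $r^\kappa$ in \eqref{decay} for
$\theta:=2^{-m-1}\omega(m)$, and define $a_1$ by $A_1a_1^\kappa=\eps$. Call a
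number $\rho>0$ \emph{flat} if $\beta(x,r)\le\eps$ for all $x\in\Sigma$ and all
$0<r\le\rho$.

\step{Step 1. If $\rho$ is flat, then (i) and (ii) hold for $r\le\rho$.}
Let $x\in\Sigma^*$ and $s_j:=2^{-j}r$. By \eqref{vanish}, for large $j$ we have
$s_j\le r_0(x)$ and $\delta+4\beta(x,s_j)<1$. For such $j$,
Lemma~\ref{lem:start} and Lemma~\ref{lem:link}\,(iii), with both radii equal to
$s_j$, show that $P(x,s_j)$ is linked at $(x,s_j)$. Since $\eps+4\eps<1$,
Lemma~\ref{lem:link}\,(iii) passes this property from $j$ to $j-1$, and so on
down to $j=0$. This is (i).

Projections do not increase $\HM$, so Lemma~\ref{lem:link}\,(i) and the choice
of $\eps$ give (ii) for $x\in\Sigma^*$. For any other $x\in\Sigma$, apply this to
the balls $B(x',r-|x-x'|)\subset B(x,r)$ and let $\Sigma^*\ni x'\to x$.

\step{Step 2. If $\rho$ is flat, then so is $\min(2\rho,a_1)$.}
For $x\in\Sigma$ and $r\le2\rho$, Step~1 gives
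\[
\HM(\Sigma\cap B(x,r))\ge\HM(\Sigma\cap B(x,r/2))\ge\theta r^m.
\]
By Lemma~\ref{lem:flat}, $\beta(x,r)\le A_1r^\kappa$ for all $r\le2\rho$. This is
at most $\eps$ if also $r\le a_1$.

\smallskip
By \eqref{vanish} some $\rho>0$ is flat. After finitely many applications of
Step~2 we find that $a_1$ is flat. The two steps, with $\rho=a_1$, now give
(i)--(iii).
\end{proof}

\section{Lipschitz graph representations}\label{sec:5}

In this section and the next we fix a point $x\in\Sigma$, and translate it to
the origin.

\begin{lemma}\label{lem:graph}
For some $a_2=a_2(m,q)>0$ there exist $P\in G(n,m)$ and a $\frac15$-Lipschitz map
$g\colon P\cap B(0,a_2)\to P^\perp$ with $g(0)=0$ such that
$\Sigma\cap B(0,a_2)=\graph g\cap B(0,a_2)$, and
\begin{equation}\label{mock}
\ang(H_y,P)\le\tfrac13\qquad\text{for almost every $y\in\Sigma\cap B(0,a_2)$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\rho\le a_1/3$, to be fixed in a moment, and put $P:=P(0,3\rho)$.

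\step{Step 1. One plane serves all nearby points and all small scales.}
Let $y\in\Sigma^*\cap B(0,\rho)$. By Proposition~\ref{prop:uniform} and
Lemma~\ref{lem:link}\,(ii),
\[
\ang\bigl(P(y,s),P(y,t)\bigr)\le3A_1t^\kappa
\qquad\text{whenever $0<t/2\le s\le t\le2\rho$.}
\]
Summing over $t=2\rho,\rho,\rho/2,\ldots$ we get
$\ang(P(y,s),P(y,2\rho))\le C\rho^\kappa$ for all $0<s\le2\rho$. Next,
$B(y,2\rho)\subset B(0,3\rho)$ implies $\beta(y,2\rho,P)\le3\beta(0,3\rho)$, so
the same two results give $\ang(P(y,2\rho),P)\le C\rho^\kappa$. By \eqref{tilt},
$\beta(y,s,P)\le C\rho^\kappa$. We can therefore fix $\rho=\rho(m,q)$ so that
\begin{equation}\label{oneplane}
\beta(y,s,P)\le\tfrac16
\qquad\text{for all $y\in\Sigma^*\cap B(0,\rho)$ and $0<s\le2\rho$.}
\end{equation}

\step{Step 2. The graph.}
Taking $s=|y'-y|$ in \eqref{oneplane} and using the density of $\Sigma^*$, we
obtain $|Q_P(y'-y)|\le\frac16|y'-y|$, and hence
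$|Q_P(y'-y)|\le\frac15|\pi_P(y'-y)|$, for all $y,y'$ in
$U:=\{y\in\Sigma\colon|y|<\rho\}$. Thus $U$ is the graph of a
$\frac15$-Lipschitz map $g\colon\pi_P(U)\to P^\perp$, and $g(0)=0$.

Pick $y\in\Sigma^*$ with $|y|<\rho/4$ and let $s=3\rho/4$. The plane $P(y,s)$ is
linked at $(y,s)$ and $\beta(y,s)\le\frac16$. By \eqref{oneplane} and
Lemma~\ref{lem:link}\,(iii), $P$ is linked at $(y,s)$ too. Part (i) of that lemma
shows that $\pi_P(U)$ contains the disk of radius $\rho/2$ about $\pi_Py$, and so
it contains $P\cap B(0,\rho/4)$. We set $a_2:=\rho/4$ and restrict $g$ to this
disk.

Finally, for $y\in\Sigma^*\cap B(0,a_2)$ and small $s$, Lemma~\ref{lem:start},
Lemma~\ref{lem:link}\,(ii) and \eqref{oneplane} give
$\ang(H_y,P)\le\beta(y,s,H_y)+\frac13$. Now \eqref{mock} follows from
\eqref{tangent}.
\end{proof}

\section{Affine approximation and the H\"older estimate}\label{sec:6}

Let $P$ and $g$ be as in Lemma~\ref{lem:graph}, and fix $0<r\le a_2$. Write
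$D(a,s):=P\cap B(a,s)$ and $G(u):=u+g(u)$. Set
\[
K:=\{u\in D(0,r)\colon|G(u)|\le r\},\qquad M:=E(0,r)^{1/q}\le1,
\]
so that $K$ is compact and $G(K)=\Sigma\cap B(0,r)$. Since we may use only the
energy inside $B(0,r)$, all integrals will be taken over subsets of $K$. For
$a\in K$ and $s>0$ let
\[
K(a,s):=K\cap D(a,s),\qquad
[h]_{a,s}:=\Bigl(s^{-m}\int_{K(a,s)}|h(u)|^q\,du\Bigr)^{1/q}.
\]

\begin{lemma}\label{lem:affine}
Let $a\in K$ and $0<s\le4r$. Then
\begin{enumerate}
\item[{\rm(i)}] $K(a,s)$ contains a disk of radius $s/8$;
\item[{\rm(ii)}] $\|\ell\|_{a,s}\le C[\ell]_{a,s}$ for every affine map
$\ell\colon P\to P^\perp$;
\item[{\rm(iii)}] there is an affine map $\ell_{a,s}\colon P\to P^\perp$ with
$[g-\ell_{a,s}]_{a,s}\le CMs^{1+\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t:=s/(4r)$ and $b:=(1-t)a$. Then
\[
|G(b)-(1-t)G(a)|=|g(b)-g(a)+tg(a)|\le\tfrac25tr,
\qquad\text{so}\qquad|G(b)|\le r-\tfrac35tr.
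\]
The disk $D(b,tr/2)$ has radius $s/8$ and lies in $D(0,r)\cap D(a,s)$. As $G$ is
$\frac65$-Lipschitz, it lies in $K$.

(ii) By scaling let $s=1$. For real-valued $\ell$ the claim follows from (i),
because all norms on the space of affine functions on a disk of radius
$\frac18$ are equivalent. In general, apply this to $\langle\ell,v\rangle$,
$|v|=1$.

(iii) The set $X:=G(K(a,s))\subset\Sigma\cap B(0,r)$ has diameter at most $3s$,
and $\HM(X)\ge\omega(m)(s/8)^m$ by (i). By Chebyshev's inequality and
\eqref{mock}, there is $z\in X\cap\Sigma^*$ with
\[
\int_X\rtp^{-q}(z,y)\,d\HM(y)\le CM^qs^{-m}
\qquad\text{and}\qquad\ang(H_z,P)\le\tfrac13 .
\]
By \eqref{normal}, $|v|\le2|Q_{H_z}v|$ for $v\in P^\perp$. So $z+H_z$ is the graph
of an affine map $\ell=\ell_{a,s}\colon P\to P^\perp$, and for $u\in K(a,s)$
\[
|g(u)-\ell(u)|\le2\bigl|Q_{H_z}(g(u)-\ell(u))\bigr|
=2\dist(G(u),z+H_z)\le\frac{9s^2}{\rtp(z,G(u))}.
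\]
We integrate the $q$-th power of this inequality. Since $G^{-1}=\pi_P$ does not
increase $\HM$, the result is
$[g-\ell]_{a,s}^q\le CM^qs^{2q-2m}=CM^qs^{q(1+\mu)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compare the maps $\ell_{a,s}$ with each other, and then extend $g|_K$ to $P$.

\step{Step 1. Campanato's argument.}
If $a,b\in K$ and $|a-b|\le s\le2r$, then $K(a,s)\subset K(b,2s)$, and
Lemma~\ref{lem:affine} yields
\begin{equation}\label{compare}
\|\ell_{a,s}-\ell_{b,2s}\|_{a,s}
\le C[g-\ell_{a,s}]_{a,s}+C[g-\ell_{b,2s}]_{b,2s}\le CMs^{1+\mu}.
\end{equation}
From now on $s$ runs through the radii $4r,2r,r,r/2,\ldots$. Take $b=a$ in
\eqref{compare} and sum two geometric series, one for the values at $a$ and one
for the gradients. As $\mu>0$, the maps $\ell_{a,s}$ converge for $s\to0$ to an
affine map $T_a$, and
\begin{equation}\label{limit}
\|T_a-\ell_{a,s}\|_{a,s}\le CMs^{1+\mu}.
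\end{equation}
Moreover $T_a(a)=g(a)$, because by Lemma~\ref{lem:affine} and the Lipschitz bound
for $g$,
\[
|\ell_{a,s}(a)-g(a)|\le C[\ell_{a,s}-g(a)]_{a,s}\le C(Ms^{1+\mu}+s)\to0.
\]
Given $a\ne b$ in $K$, choose $s$ with $s/2<|a-b|\le s\le2r$. Then
$\|\cdot\|_{a,s}\le\|\cdot\|_{b,2s}$, so \eqref{compare} and \eqref{limit} give
\[
\|T_a-T_b\|_{a,|a-b|}\le\|T_a-\ell_{a,s}\|_{a,s}
+\|\ell_{a,s}-\ell_{b,2s}\|_{a,s}+\|\ell_{b,2s}-T_b\|_{b,2s}
\le CM|a-b|^{1+\mu}.
\]
By Theorem~\ref{thm:whitney} there is a $C^1$ function $f\colon P\to P^\perp$
which agrees with $g$ on $K$ and satisfies \eqref{hoelder} with some
$A_3=A_3(m,q)$.

\step{Step 2. The extension adds no points to $B(0,r)$.}
Choose $a_3\in(0,a_2]$ with $A_3a_3^\mu\le\frac14$, and let $r\le a_3$. Since $K$
is a neighbourhood of $0$ in $P$, we have $f(0)=0$ and
$|\nabla f(0)|\le\frac15$. By \eqref{hoelder} and $M\le1$, it follows that
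$|\nabla f|\le\frac12$ on $D(0,r)$. Put $F(u):=u+f(u)$. For a unit vector
$e\in P$,
\[
\frac{d}{dt}|F(te)|^2=2t+2\langle f(te),\nabla f(te)e\rangle\ge\tfrac32t>0
\qquad\text{for $0<t\le r$.}
\]
As $G(0)=0$ and $|G(re)|\ge r$, there is a first $\tau\in(0,r]$ with
$|G(\tau e)|=r$. Then $te\in K$ for $0\le t\le\tau$, and $|F(\tau e)|=r$. For
$\tau<t\le r$ we get $|F(te)|>r$ by monotonicity, and for $t>r$ this inequality
is obvious. Hence $\{u\in P\colon|F(u)|\le r\}=K$, that is,
\[
\graph f\cap B(0,r)=F(K)=G(K)=\Sigma\cap B(0,r).
\]
This is \eqref{patch}, and the proof is complete.
\end{proof}

\begin{remark}
One may take $P=T_x\Sigma$ in Theorem~\ref{thm:main}. Indeed, choose $\rho$ so
that \eqref{oneplane} holds with $\frac1{12}$ in place of $\frac16$. Then
$|Q_Pe|\le\frac1{12}$ for all unit vectors $e\in T_x\Sigma$. By \eqref{angle} and
\eqref{tilt}, the plane $T_x\Sigma$ satisfies \eqref{oneplane}, and no other
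property of $P$ was used afterwards.
\end{remark}

\end{document}
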